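\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}

\begin{document}

\begin{center}
{\large\bf All Killing spinors of intersecting M-branes\\
on products of Ricci-flat manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Killing spinor equation of $D=11$ supergravity is solved completely for composite $M$-brane solutions on a product of Ricci-flat manifolds $M_0\times\dots\times M_n$. The number of branes and the harmonic functions are arbitrary, and no Ansatz is made for the spinor. Every Killing spinor is shown to be a rescaled parallel spinor obeying all brane projections, except in six families of conical solutions, where twistor spinors on the common worldvolume replace the parallel ones. This gives a closed formula for the exact number $N$ of supersymmetries of every configuration. The values of $N$ that occur are $0,1,2,3,4,5,6,8,9,10,12,15,16,18,20,24,32$.
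\end{abstract}

\section{Introduction}

This paper deals with the supersymmetry (SUSY) of orthogonally intersecting $M$-branes in 11-dimensional supergravity \cite{CJS}. The solutions \cite{IM} live on a product of Ricci-flat manifolds
\begin{equation}\label{M}
M=M_0\times M_1\times\dots\times M_n .
\end{equation}
Each brane $s$ carries a sign $c_s$ and a harmonic function $H_s$ on the transverse space $M_0$. We write $N$ for the number of Killing spinors and ${\cal N}=N/32$.

For $M_l=\R^{d_l}$ the configurations were classified by Bergshoeff {\it et al} \cite{BREJS}. They contain up to eight branes, and the brane projections leave a fraction
\begin{equation}\label{flat}
{\cal N}=2^{-k},\qquad k=1,\dots,5 .
\end{equation}
For general factors, Ivashchuk \cite{Iv00,Iv11} showed that a parallel spinor on (\ref{M}) which obeys the projections gives a Killing spinor. He counted such spinors for one and two branes and for $M2\cap M2\cap M2$. Golubtsova and Ivashchuk \cite{GI} treated the other triple intersections; see also \cite{Iv15}.

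These counts are lower bounds, and they can be exceeded. Boonstra, Peeters and Skenderis \cite{BPS} listed six $M$-brane configurations with flat factors whose near-horizon limit contains an $AdS$ space and has twice as much SUSY. Branes at the apex of a cone were studied in \cite{AFHS}. Two problems were posed in \cite{Iv11}: to count the spinors for all remaining configurations, and to analyse the enhancement on cones.

Some results on necessary conditions are known. Batrachenko {\it et al} \cite{BDLW} computed the generalized holonomy of the basic branes and of several intersections with eight supersymmetries. Martelli and Sparks \cite{MS} showed that the internal spinor of a purely electric compactification to $\R^{1,2}$ must be chiral. Gutowski and Papadopoulos \cite{GP} found the a priori possible values of $N$ for warped $AdS$ and Minkowski backgrounds.

Here we solve both problems of \cite{Iv11} and replace the lower bounds by equalities throughout the class. There are three results.
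\begin{enumerate}
\item We find {\it all} Killing spinors (Proposition 1). Spinors other than those of \cite{Iv11} can exist only for the six configurations of \cite{BPS}, and only if $M_0$ is locally a cone and every $H_s$ is a multiple of $r^{2-d_0}$. In all other cases the bounds of \cite{Iv00,Iv11,GI} are exact.
\item We give $N$ in closed form for any number of branes, the conical cases included (Proposition 2).
\item We determine the set of values of $N$ (Proposition 3). For three or more branes a nonzero $\cal N$ still has the form (\ref{flat}).
\end{enumerate}
The factors need not be complete or simply connected. The main observation is that, along $M_0$, the SUSY equation is diagonal in the joint eigenspaces of the brane operators. Each component is, after rescaling, parallel for a metric conformal to that of $M_0$. An argument of Brinkmann's type \cite{Br}, combined with harmonicity and the intersection rules, then removes all components but two.

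Section 2 fixes the notation and Section 3 splits the SUSY equations. Section 4 describes all their solutions. Section 5 contains the counting and examples. The proofs for Sections 3 and 4 are in the Appendix.

\section{Basic notations}

\subsection{The solutions}

Let $(M_l,g^l)$, $l=0,\dots,n$, be connected oriented Ricci-flat spin manifolds with volume forms $\tau_l$ and dimensions $d_l\ge1$, $\sum d_l=11$. The factor $W=M_n$ has signature $(-,+,\dots,+)$ and the others are Riemannian. For a set $I$ of indices put $d(I)=\sum_{i\in I}d_i$, and let $\tau(I)$ be the ordered wedge product of the $\tau_i$, $i\in I$.

The set $S=S_e\sqcup S_m$ consists of $m\ge1$ electric and magnetic branes. Brane $s$ occupies the factors in a set $I_s\subset\{1,\dots,n\}$ containing $n$; we put $\bar I_s=\{1,\dots,n\}\setminus I_s$. Let $a_s=1/6$ for $s\in S_e$ and $a_s=1/3$ for $s\in S_m$. The dimensions and the standard intersection rules are
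\begin{equation}\label{rules}
d(I_s)=18a_s,\qquad d(I_s\cap I_{s'})=36a_sa_{s'}+2\delta_{ss'} .
\end{equation}
Let $S_l=\{s: l\in I_s\}$, so that $S_0=\emptyset$ and $S_n=S$. Put $\alpha^l_s=a_s-\frac12$ if $s\in S_l$ and $\alpha^l_s=a_s$ otherwise. With
$$p=d_n,\qquad q=d_0-2,$$
the rules (\ref{rules}) give
\begin{equation}\label{alpha}
\sum_{i\in I_s}d_i\alpha^i_{s'}=-\delta_{ss'},\qquad
\sum_{i=1}^n d_i\alpha^i_s=-qa_s .
\end{equation}
Let $H_s>0$ be harmonic functions on $M_0$. For $T\subset S$ define
\begin{equation}
A_T=\sum_{s\in T}a_s,\quad H_T=\prod_{s\in T}H_s,\quad
\phi^l_T=\sum_{s\in T}\alpha^l_s\ln H_s,\quad \gamma_T=\phi^0_T ,
\end{equation}
and abbreviate $A=A_S$, $\phi^l=\phi^l_S$, $\gamma=\gamma_S$. The solutions of \cite{IM,Iv11} are
\begin{equation}\label{sol}
g=\sum_{l=0}^n e^{2\phi^l}g^l,\qquad
F=\sum_{s\in S_e}c_s\,dH_s^{-1}\wedge\tau(I_s)
+\sum_{s\in S_m}c_s\,(*_0dH_s)\wedge\tau(\bar I_s),
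\end{equation}
where $c_s=\pm1$ and $*_0u=\iota_u\tau_0$.

We make two normalizations, which lose no solution with $F\ne0$.
\begin{itemize}
\item {\it No $H_s$ is constant.} By (\ref{alpha}), a constant $H_s$ can be absorbed in the metrics $g^l$.
\item {\it The sets $S_0,\dots,S_n$ are distinct.} Factors with the same $S_l$ can be merged, which at most changes some signs $c_s$.
\end{itemize}
Thus $M_0$ is the whole overall transverse space and $W$ is the whole common worldvolume.

\subsection{Spinors and brane operators}

Let $\Sigma$ be the complex spinor bundle, of rank 32, of the product metric $\bar g=\sum g^l$, and let $\nabla$ be its Levi-Civita connection. Vectors and covectors are identified by $\bar g$. A dot denotes Clifford multiplication, with $X\cdot X=\bar g(X,X)$. Spinors of $g$ are identified with those of $\bar g$ by rescaling the frames. In a Majorana representation the SUSY equation is real, so $N$ is the complex dimension of its solution space.

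Let $\omega_l$ be Clifford multiplication by $\tau_l$, and let $\omega_J$ be the ordered product of the $\omega_l$, $l\in J$. Since $\omega_{\{0,\dots,n\}}=\pm1$, replacing $J$ by its complement changes $\omega_J$ at most by a sign. The brane operators are
\begin{equation}
P_s=c_s\,\omega_{I_s}\quad(s\in S_e),\qquad
P_s=c_s\,\omega_0\,\omega_{\bar I_s}\quad(s\in S_m).
\end{equation}
In both cases $P_s=\pm\omega_{I_s}$. These are parallel involutions, and they commute by (\ref{rules}). For $X\in TM_l$ and $\sigma_s=(-1)^{d(I_s)}=12a_s-3$ we have
\begin{equation}\label{comm}
P_sX=\sigma_sXP_s\quad(s\notin S_l),\qquad P_sX=-\sigma_sXP_s\quad(s\in S_l).
\end{equation}
For $T\subset S$ let $\Sigma_T$ be the parallel subbundle on which $P_s=-1$ for $s\in T$ and $P_s=1$ for $s\notin T$. We write $\eta=\sum_T\eta_T$ accordingly. The usual brane projections say that $\eta$ lies in $\Sigma_\emptyset$.

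\subsection{Special twistor spinors}

We call a spinor $\psi$ on $W$ a {\it special twistor spinor} if
\begin{equation}\label{tw}
\nabla_Y\psi=Y\cdot\psi',\qquad \nabla_Y\psi'=0\qquad(Y\in TW)
\end{equation}
for some spinor $\psi'$. Then $p\,\psi'$ is the Dirac operator applied to $\psi$. So (\ref{tw}) is the twistor equation together with $\nabla\nabla\psi=0$, and in this form it involves only the even Clifford algebra of $W$. On Minkowski space the solutions are $\psi_0+y\cdot\psi'$ with constant $\psi_0$ and $\psi'$.

Let $\cal T$ be the space of sections of $\Sigma$ which are parallel along $M_0,\dots,M_{n-1}$ and satisfy (\ref{tw}) along $W$.

\section{SUSY equations}

A Killing spinor is a solution of
\begin{equation}\label{kse}
(D_X+B_X)\varepsilon=0,\qquad
B_X=\tfrac1{24}\bigl(3\,\Gamma(F)\Gamma(X)-\Gamma(X)\Gamma(F)\bigr),
\end{equation}
where $D$ and $\Gamma$ are the spin connection and the Clifford multiplication of $g$. This is the equation of \cite{Iv11,GI} written without indices. We change the unknown by
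\begin{equation}\label{eps}
\varepsilon=e^{\gamma/2}H_S^{-1/4}\eta=H_{S_e}^{-1/6}H_{S_m}^{-1/12}\eta ,
\end{equation}
with no restriction on $\eta$. Appendix A shows that (\ref{kse}) is equivalent to the following equations for all $T\subset S$:
\begin{align}
\nabla_X\bigl(H_T^{-1/2}\eta_T\bigr)&=-X\cdot d\gamma_T\cdot H_T^{-1/2}\eta_T,
&& X\in TM_0,\label{E0}\\
\nabla_Y\,\eta_{T\triangle S_i}&=-H_{S_i}^{-1/2}\,Y\cdot d\phi^i_T\cdot\eta_T,
&& Y\in TM_i,\ i\ge1.\label{Ei}
\end{align}
Here $\triangle$ is the symmetric difference.

\section{Killing spinors of composite $M$-brane solutions}

We call a configuration {\it critical} if $qA=1$.

\medskip
{\bf Lemma.} {\it (a) The critical configurations are the following six.}
\begin{center}
\begin{tabular}{lccc}
branes & $d_0$ & $d_1,\dots,d_{n-1}$ & $p$\\ \hline
$M2$ & 8 & -- & 3\\
$M5$ & 5 & -- & 6\\
$M2\cap M5$ & 4 & 1, 4 & 2\\
$M2\cap M2\cap M2$ & 4 & 2, 2, 2 & 1\\
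$M5\cap M5\cap M5$ & 3 & 2, 2, 2 & 2\\
$M2\cap M2\cap M5\cap M5$ & 3 & 1, 1, 1, 1, 3 & 1
\end{tabular}
\end{center}
{\it For them $\sum_s\alpha^i_s=0$ if $0<i<n$, and $\sum_s\alpha^n_s=-1/p$.

(b) If $qA_T\ge1$ for some $T\subset S$, then $T=S$ and the configuration is either critical or $M2\cap M2$.

(c) If $m\ge3$, then $p\le4$ and all Riemannian factors have dimension at most 3, except $M_0$ for $M2\cap M2\cap M2$.}

\medskip
The Lemma is proved in Appendix B. The table agrees with the list in \cite{BPS}.

We call a solution (\ref{sol}) {\it conical} if its configuration is critical and there are a function $r>0$ on $M_0$ and constants $Q_s>0$ such that
\begin{equation}\label{cone}
\nabla d(r^2)=2g^0,\qquad |dr|=1,\qquad H_s=Q_s\,r^{-q}\quad\hbox{for all }s\in S .
\end{equation}
The first two conditions say that locally $g^0=dr^2+r^2h$ is a cone metric. Our main result is the following.

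\medskip
{\bf Proposition 1.} {\it (i) If the solution (\ref{sol}) is not conical, then (\ref{eps}) is a Killing spinor if and only if
$$\nabla\eta=0,\qquad P_s\eta=\eta\quad\hbox{for all }s\in S .$$
(ii) If the solution is conical, then (\ref{eps}) is a Killing spinor if and only if
\begin{equation}\label{extra}
\eta=\psi-\frac pq\,H_S^{1/2}\,r\,dr\cdot\psi',\qquad
\psi\in{\cal T},\qquad P_s\psi=\psi\quad\hbox{for all }s\in S .
\end{equation}
Here $\psi=\eta_\emptyset$, so the correspondence is one-to-one.}

\medskip
The proof is in Appendix C. The ``if'' part of (i) is Proposition 1 of \cite{Iv11}. For flat factors, (\ref{extra}) has the familiar form of $AdS$ Killing spinors in horospherical coordinates \cite{LPT}.

If $M_0$ is a domain in $\R^{d_0}$, then (\ref{cone}) forces $r=|x-x_0|$. Hence a nonzero additive constant in any $H_s$, or a second centre, excludes extra Killing spinors even locally. They never occur for $d_0\le2$ or for $m\ge5$.

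\section{Numbers of unbroken supersymmetries}

\subsection{The general formula}

Let $\Delta_l$ be the spinor bundle of $M_l$, of rank $2^{[d_l/2]}$. Let ${\cal V}_l$ be its space of parallel sections, with one exception: {\it for a conical solution, ${\cal V}_n$ is the space of special twistor spinors on $W$.} Put $\nu_l=\dim{\cal V}_l$. For even $d_l$, let $\nu_l(c)$ be the dimension of the eigenspace $\omega_l=c$ in ${\cal V}_l$.

We call $M_l$ {\it chiral} if $d_l$ is even and $\omega_l^2=1$. This means that $M_l$ is Riemannian of dimension 4 or 8, or Lorentzian of dimension 2 or 6.

Let $G$ be the group generated by the $P_s$. Let $k$ be the rank, modulo 2, of the incidence matrix of the sets $I_s$.

\medskip
{\bf Proposition 2.} {\it If $-1\in G$, then $N=0$. Otherwise, for every configuration except $M2\cap M5$,
\begin{equation}\label{count}
{\cal N}=2^{-k}\prod_{l=0}^n\rho_l ,
\end{equation}
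where
$$
\rho_l=2^{-[d_l/2]}\times
\begin{cases}
2\nu_l(\kappa)&\hbox{if $M_l$ is chiral and $\kappa\omega_l\in G$ for a sign $\kappa$},\\
\nu_l&\hbox{otherwise}.
\end{cases}
$$
For $M2\cap M5$, with $(d_0,d_1,d_2,d_3)=(4,1,4,2)$, write $P_1=\kappa_1\omega_0\omega_2$ and $P_2=\kappa_2\omega_2\omega_3$. Then}
\begin{equation}\label{count25}
N=\nu_1\sum_{c=\pm1}\nu_0(c\kappa_1)\,\nu_2(c)\,\nu_3(c\kappa_2).
\end{equation}

{\bf Proof.} If $-1\in G$, then $\Sigma_\emptyset=0$ and Proposition 1 gives $N=0$. Assume $-1\notin G$. A product of distinct $P_s$ equals $\pm\omega_J$, where $J$ is the symmetric difference of the sets $I_s$ involved. Since $0\notin J$, the product is a scalar only for $J=\emptyset$. Hence $|G|=2^k$.

A non-scalar even monomial in gamma matrices is traceless, in any dimension. Comparing characters of the tensor product of the even Clifford algebras of the factors, we get an isomorphism of modules
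$$\Sigma\cong\Delta_0\otimes\dots\otimes\Delta_n\otimes\C^\mu,\qquad
\mu=32\prod_l2^{-[d_l/2]} .$$
It respects the spin groups, and hence the connections. Let $\cal V$ be the space of parallel sections of $\Sigma$, or the space $\cal T$ in the conical case. Each equation defining $\cal V$ acts on one factor only, so ${\cal V}={\cal V}_0\otimes\dots\otimes{\cal V}_n\otimes\C^\mu$. All the $\omega_l$ preserve $\cal V$. By Proposition 1, $N$ is the dimension of the $G$-invariant subspace:
\begin{equation}\label{trace}
N=2^{-k}\sum_{P\in G}\tr_{\cal V}P .
\end{equation}

Let $P=\pm\omega_J$. If there are odd-dimensional factors $l\in J$ and $l'\notin J$, then $\omega_l\omega_{l'}$ anticommutes with $P$, so $\tr_{\cal V}P=0$. Otherwise, passing to the complement if necessary, we may assume that $J$ contains only even-dimensional factors. Then
$$\tr_{\cal V}\omega_J=\mu\prod_{l\in J}\tr_{{\cal V}_l}\omega_l\,\prod_{l\notin J}\nu_l .$$
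Charge conjugation on $\Delta_l$ is antilinear and commutes with the real even Clifford algebra, so it preserves ${\cal V}_l$. If $\omega_l^2=-1$, it exchanges the eigenvalues $\pm i$, and $\tr_{{\cal V}_l}\omega_l=0$. Thus only sets $J$ of chiral factors contribute to (\ref{trace}).

Apart from $M2\cap M5$, a configuration has at most one chiral factor. For $m=1$ and $m\ge3$ this follows from the Lemma. The configurations $M2\cap M2$ and $M5\cap M5$ have dimensions $(6,2,2,1)$ and $(3,2,2,4)$, and no chiral factor. So the only terms in (\ref{trace}) are $P=1$ and possibly one $P=\kappa\omega_l$. Since $\nu_l+\kappa\tr_{{\cal V}_l}\omega_l=2\nu_l(\kappa)$, we obtain (\ref{count}).

For $M2\cap M5$ we have $\mu=1$, and (\ref{count25}) follows by diagonalizing $\omega_0$, $\omega_2$ and $\omega_3$. \hfill$\Box$

\medskip
The condition $-1\notin G$ imposes $m-k$ independent relations on the $c_s$, so it holds for exactly $2^k$ of the $2^m$ sign choices. For non-conical solutions with $m\le3$, Proposition 2 counts the spinors considered in \cite{Iv00,Iv11,GI}.

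\medskip
{\bf Example: seven $M5$-branes.} Take $d_0=p=2$ and seven one-dimensional factors labelled by the points of the Fano plane. Each brane occupies $W$ and the complement of a line \cite{BREJS}. Then $k=4$. The three lines through a point give an element $\kappa\omega_n\in G$. For 112 of the 128 sign choices $N=0$. For the other 16,
$$N=\nu_0\,\nu_1\cdots\nu_7\,\nu_8(\kappa)\in\{0,2\},$$
whatever the seven harmonic functions are.

\subsection{The amount of enhancement}

Let $n_W$ and $n_W(c)$ denote the numbers of parallel and of chiral parallel spinors on $W$. The map $\psi\mapsto\psi'$ sends special twistor spinors to parallel ones and reverses chirality. Its kernel consists of the parallel spinors. So for a conical solution
\begin{equation}\label{bounds}
n_W\le\nu_n\le2n_W,\qquad n_W(c)\le\nu_n(c)\le n_W(c)+n_W(-c),
\end{equation}
the second relation applying to even $p$. If $W$ has a vector field $V$ with $\nabla_YV=Y$, then $\psi=V\cdot\psi'$ solves (\ref{tw}) for every parallel $\psi'$, and the upper bounds are attained. For Minkowski space this gives the doubling found in \cite{BPS}. In general $N$ need not double, and it may even jump from zero.

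\medskip
{\bf Example: SUSY only in the near-horizon limit.} Consider an $M5$-brane with $M_0=\R^5\setminus\{0\}$, $H=C+Q/r^3$, $P=\kappa\omega_1$ and
$$g^1=2\,dy^+dy^-+(y^+)^2h,\qquad y^+>0,$$
where $h$ is a Ricci-flat metric on $K3$. This metric is Ricci-flat because $dy^+$ is null and parallel on the plane.

In the obvious frame, a parallel spinor $\chi$ on $W$ is independent of $y^\pm$ and obeys $\nabla^h_Z\chi=-\frac12Z\cdot dy^+\cdot\chi$ for $Z$ tangent to $K3$. Then $dy^+\cdot\chi$ is $\nabla^h$-parallel, so $\nabla^h\nabla^h\chi=0$. Integration over $K3$ gives $\nabla^h\chi=0$, and hence $dy^+\cdot\chi=0$. These two conditions are also sufficient. With a suitable orientation, therefore, $(n_W(1),n_W(-1))=(2,0)$.

The field $V=y^+\partial_++y^-\partial_-$ satisfies $\nabla_YV=Y$. So $W$ has two special twistor spinors of each chirality, and $N=4\nu_1(\kappa)$ takes the following values.
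\begin{center}
\begin{tabular}{c|cc}
 & $C>0$ & $C=0$\\ \hline
$\kappa=+1$ & 8 & 8\\
$\kappa=-1$ & 0 & 8
\end{tabular}
\end{center}
For $\kappa=-1$ and $C=0$ the solution preserves a quarter of the SUSY, although it has no Killing spinor of the form used in \cite{Iv00,Iv11}.

As a check, put $z=2\sqrt{Q/r}$. The metric with $C=0$ is the product of $S^4$ and a multiple of $z^{-2}(dz^2+g^1)$. In the coordinates
$$\bigl(z/y^+,\ -1/y^+,\ y^-+z^2/(2y^+)\bigr)$$
it becomes part of the near-horizon solution with $W=\R^{1,1}\times K3$, which has eight Killing spinors for either sign \cite{Iv11}.

\subsection{The possible values of $N$}

{\bf Proposition 3.} {\it The set of values of $N$ on the solutions (\ref{sol}) is
\begin{equation}\label{list}
\{0,1,2,3,4,5,6,8,9,10,12,15,16,18,20,24,32\}.
\end{equation}
For two branes $N\in\{0,2,4,8,12,16\}$. For three or more branes $N\in\{0,1,2,4,8\}$.}

\medskip
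{\bf Proof.} We use the reality types of spinors \cite{LM}. The spinors, or half-spinors, are quaternionic in Riemannian dimensions 3, 4, 5 and in Lorentzian dimension 6. In these cases $\nu_l$, or each $\nu_l(c)$, is even.\footnote{In particular, the chiral numbers $(1,1)$ quoted in \cite{Iv11} for one 6-dimensional worldvolume cannot occur.} As seen above, $\nu_l$ is also even when $d_l$ is even and $\omega_l^2=-1$. Hence $\rho_l\in\{0,1\}$ for every Riemannian factor of dimension at most 3. We now apply Proposition 2 and (\ref{bounds}).

{\it One brane.} For $M2$ we have $N=\nu_0(\kappa)\nu_1$, with $\nu_1\le4$ and $\nu_0(\kappa)\le8$. The holonomy of $M_0$ acts on half-spinors through $SO(8)$, so $\nu_0(\kappa)\ne7$. The products of these numbers form the set (\ref{list}). For $M5$ we have $N=\nu_0\nu_1(\kappa)$, with even $\nu_0\le4$ and even $\nu_1(\kappa)\le8$. These products also lie in (\ref{list}).

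{\it Two branes.} For $M2\cap M2$, $N$ is 0 or $2\nu_0(i)$. Here $\nu_0(i)\in\{0,1,2,4\}$, because $Spin(6)=SU(4)$. For $M5\cap M5$, $N$ is 0 or $2\nu_3$, with $\nu_3\in\{0,2,4\}$. For $M2\cap M5$, (\ref{count25}) is a multiple of 4 not exceeding 16.

{\it Three or more branes.} The sets $I_s$ are distinct and all contain $n$. So any three are independent modulo 2, and $k\ge3$. For $M2\cap M2\cap M2$ we have $P_1P_2P_3=\pm\omega_0$, so $\rho_0=\nu_0(\kappa)/2$. With part (c) of the Lemma, this shows that $\rho_l\in\{0,1\}$ for all Riemannian factors. In the non-conical case $p\le4$ gives $\rho_n\in\{0,\frac12,1\}$. In the conical case either $p=1$ and $\rho_n=\nu_n$, or the branes are $M5\cap M5\cap M5$ with $P_1P_2P_3=\pm\omega_n$ and $\rho_n=\nu_n(\kappa)$. In both cases $\rho_n\in\{0,1,2\}$. So the integer $N$ is 0 or a power of two not exceeding 8.

It remains to realize (\ref{list}). We use conical $M2$-branes, for which $M_0$ and $W$ can be chosen independently.

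Fix $j\in\{1,\dots,6,8\}$. Take the group of diagonal matrices in $SO(8)$ fixing the first $j$ basis vectors. Its fixed subspace has dimension $j$. Let $\Lambda\subset Spin(8)$ be its preimage under the half-spin representation of chirality $\kappa$. Since $-1\notin\Lambda$, this finite group acts faithfully on $\R^8$ by rotations. The set $U\subset\R^8\setminus\{0\}$ on which it acts freely is connected, because the fixed subspaces have codimension at least 2. Then $M_0=U/\Lambda$, with spin structure $(U\times Spin(8))/\Lambda$ and $r=|x|$, is a cone with $\nu_0(\kappa)=j$.

For $W=\R^{1,2}$ we have $\nu_1=4$. Now divide by an isometry $y\mapsto Ly+b$, with $\ell$ a spin lift of $L$. The spinor $\psi_0+y\cdot\psi'$ descends if and only if
$$\ell\psi'=\psi',\qquad(\ell-1)\psi_0=b\cdot\psi' .$$
With $\ell=1$, a null $b$ gives $\nu_1=3$ and a spacelike $b$ gives $\nu_1=2$. With $\ell=-1$ and $b\neq0$ we get $\nu_1=0$. Finally, take $\ell=1+z\cdot e$, where $z$ is null, $e$ is a unit vector orthogonal to $z$, and $\langle z,b\rangle\ne0$. The action shifts $\langle z,y\rangle$ by a nonzero constant, so it is free and proper. The first condition gives $z\cdot\psi'=0$. The second, multiplied by $z$, then gives $\psi'=0$, and so $z\cdot\psi_0=0$. Hence $\nu_1=1$. \hfill$\Box$

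\medskip
These examples are locally $AdS_4\times S^7$, and no completeness or causality condition is imposed on them. Several of the values are known from quotients of that space; see \cite{FMP} for $N=18$ and $N=24$. The new assertion is that no other value occurs anywhere in the class (\ref{sol}).

\section{Conclusions and discussions}

We have found all Killing spinors of the composite $M$-brane solutions on products of Ricci-flat manifolds. Their number depends on the harmonic functions only through the condition (\ref{cone}). When the solution is not conical, the number is fixed by the binary incidence matrix of the branes, their signs, and the parallel spinors of the factors. When it is conical, the same formula holds with special twistor spinors on the common worldvolume.

The proof uses the fact that all $H_s$ depend only on the overall transverse space, since this is what makes (\ref{E0}) diagonal. It does not cover partially localized intersections, branes at angles, or waves with a profile on $M_0$. It would be interesting to apply the same decomposition to intersecting branes in $IIA$ and $IIB$ supergravity, where the dilatino adds an algebraic condition.

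\appendix
\section*{Appendix}

\section{The derivation of (\ref{E0}) and (\ref{Ei})}

Put $u_s=d\ln H_s$. By (\ref{alpha}),
$$\sum_{i\in I_s}d_i\phi^i=-\ln H_s,\qquad
q\gamma+\sum_{i\in\bar I_s}d_i\phi^i=\ln H_s .$$
Hence the $s$-th term $F_s$ of $F$ satisfies $\Gamma(F_s)=\sigma_se^{-\gamma}\,u_s\cdot P_s$, for both types of brane.

For $X\in TM_l$ we have $\Gamma(X)=e^{\phi^l}X\cdot$ and $e^{\phi^l-\gamma}=H_{S_l}^{-1/2}$. By (\ref{comm}), $F_s$ contributes to $B_X$ the term
$$\tfrac1{24}H_{S_l}^{-1/2}\bigl(\pm3\,u_s\cdot X-\sigma_sX\cdot u_s\bigr)P_s ,$$
with the upper sign for $s\notin S_l$. We substitute $u_s\cdot X=2u_s(X)-X\cdot u_s$ and $\sigma_s=12a_s-3$, and note that $u_s(X)=0$ for $l>0$. This gives
$$B_X=-\tfrac12\sum_sL_s(X)P_s,\qquad
L_s(X)=H_{S_l}^{-1/2}\bigl(\alpha^l_s\,X\cdot u_s-\tfrac12u_s(X)\bigr).$$
The spin connection of the warped product is \cite{Iv11}
$$D_X=\nabla_X+\tfrac12H_{S_l}^{-1/2}\,X\cdot d\phi^l-\tfrac12d\gamma(X).$$
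After the substitution (\ref{eps}) it acts on $\eta$ as $\nabla_X+\frac12\sum_sL_s(X)$. So (\ref{kse}) becomes
\begin{equation}\label{proj}
\nabla_X\eta+\sum_sL_s(X)\,\frac{1-P_s}2\,\eta=0 .
\end{equation}
For single branes, a similar form of the equation appears in \cite{BDLW}.

On $\Sigma_T$ the sum in (\ref{proj}) reduces to $\sum_{s\in T}L_s(X)$. By (\ref{comm}), $X\cdot u_s$ maps $\Sigma_T$ to $\Sigma_{T\triangle S_l}$. The components of (\ref{proj}) are therefore (\ref{E0}) for $l=0$ and (\ref{Ei}) for $l>0$.

\section{The proof of the Lemma}

Parts (a) and (b) concern only $q\ge1$, which we assume for now. Put $\alpha^i=\sum_s\alpha^i_s=A-|S_i|/2$. From (\ref{alpha}) we get $\sum_{i\ge1}d_i\alpha^i_s\alpha^i_{s'}=\frac12\delta_{ss'}-qa_sa_{s'}$. Hence
\begin{equation}\label{sums}
\sum_{i=1}^nd_i\alpha^i=-qA,\qquad\sum_{i=1}^nd_i(\alpha^i)^2=\frac m2-qA^2 .
\end{equation}
Keep only the term $i=n$ in the second sum, and then minimize over $A$:
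$$\frac m2\ \ge\ qA^2+p\Bigl(A-\frac m2\Bigr)^2\ \ge\ \frac{pq}{p+q}\,\frac{m^2}4 .$$
Therefore
\begin{equation}\label{ineq}
m\le\frac2p+\frac2q .
\end{equation}
Equality forces $\alpha^i=0$ for $0<i<n$ and $A=pm/(2p+2q)=1/q$. Then (\ref{sums}) gives $\alpha^n=-1/p$.

For $m\le2$ the intersection rules give the following data.
\begin{center}
\begin{tabular}{c|ccccc}
 & $M2$ & $M5$ & $M2\cap M5$ & $M2\cap M2$ & $M5\cap M5$\\ \hline
$(p,q)$ & $(3,6)$ & $(6,3)$ & $(2,2)$ & $(1,4)$ & $(4,1)$\\
$qA$ & 1 & 1 & 1 & $4/3$ & $2/3$
\end{tabular}
\end{center}
Equality holds in (\ref{ineq}) in the first three cases. For $M2\cap M2$, a single brane has $qa_s=2/3$.

For $m\ge3$, (\ref{ineq}) leaves
$$(m,p,q)=(3,1,2),\quad(3,2,1),\quad(4,1,1),\quad(3,1,1).$$
Equality holds in the first three cases. There $A=1/q$ fixes the numbers of $M2$- and $M5$-branes. Also $|S_i|=2A$ for $0<i<n$, and with (\ref{rules}) this fixes the dimensions listed in the Lemma. In the last case $A\le1$, and $A=1$ would require three $M5$-branes. Each would miss only two of the eight directions outside $M_0$, giving $p\ge2$. So $qA<1$ in this case. This proves (a) and (b).

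For (c), the bound $p\le4$ follows from (\ref{rules}). The list above shows that $d_0\ge4$ only for $M2\cap M2\cap M2$. Suppose that $d_i\ge4$ for some $0<i<n$. Then $d_i+p\ge5$, so $M_i$ lies in exactly one brane, which is an $M5$. At most two directions of this brane lie outside $M_i$. Every other brane must therefore be an $M2$ containing both of them. Two $M2$-branes share only one direction, so $m\le2$. \hfill$\Box$

\section{The proof of Proposition 1}

If $\eta=\eta_\emptyset$, then (\ref{E0}) and (\ref{Ei}) say exactly that $\nabla\eta=0$. Now let $\eta$ be a solution with $\eta_T\not\equiv0$ for some $T\ne\emptyset$. Since (\ref{E0}) is a parallel transport equation, $\eta_T$ has no zeros on some slice $M_0\times\{y\}$. Steps 1--3 show that $T=S$ and that the solution is conical, which proves (i). Step 4 proves (ii).

\medskip
{\bf Step 1: $d_0=1$ is impossible.} On an interval with arc length $x$ we have $H_s=\beta_s(x-x_s)$, with $\beta_s\ne0$. For every $U\subset S$, (\ref{E0}) gives
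$$\eta_U=\prod_{s\in U}H_s^{1/2-a_s}\,\chi_U ,$$
where $\chi_U$ is independent of $x$. By (\ref{alpha}), $\sum_{i\in I_s}d_i\phi^i_T=-\ln H_s$ for $s\in T$. So for some $i\ge1$ the function
$$R(x)=\frac{d\phi^i_T}{dx}=\sum_{s\in T}\frac{\alpha^i_s}{x-x_s}$$
is not identically zero. For this $i$, (\ref{Ei}) reads
$$\nabla_Y\chi_{T\triangle S_i}=-\frac RE\;Y\cdot dx\cdot\chi_T,\qquad
E=\prod_{s\in S_i\cap T}H_s^{a_s}\prod_{s\in S_i\setminus T}H_s^{1-a_s}.$$
Take a non-null $Y$ at the point $y$. The left side is independent of $x$, so $R/E$ is a nonzero constant. But $E^6$ is a nonzero polynomial, while $R^6$ is a rational function vanishing at infinity. This is a contradiction.

\medskip
{\bf Step 2: $T=S$.} Let $d_0\ge2$. On the slice put $\chi=H_T^{-1/2}\eta_T$ and $v=d\gamma_T=\sum_{s\in T}a_su_s$, so that $\nabla_X\chi=-X\cdot v\cdot\chi$. Differentiating, and using $v\cdot X\cdot v=2v(X)v-|v|^2X$, we obtain
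$$\nabla^2_{X,Z}\chi=-Z\cdot K(X)\cdot\chi,\qquad
K(X)=\nabla_Xv-2v(X)v+|v|^2X .$$
The tensor $K$ is symmetric. The spinor curvature $\cal R$ of $M_0$ thus satisfies
$${\cal R}(X,Z)\chi=\bigl(X\cdot K(Z)-Z\cdot K(X)\bigr)\cdot\chi .$$
For an orthonormal frame $e_a$ of $M_0$, the sum $\sum_ae_a\cdot{\cal R}(e_a,Z)$ is a multiple of ${\rm Ric}(Z)$, which vanishes. Hence
$$\bigl(qK(Z)+(\tr K)Z\bigr)\cdot\chi=0 .$$
Since $M_0$ is Riemannian and $\chi$ has no zeros, $qK+(\tr K)\,{\rm id}=0$. Taking the trace gives $(2d_0-2)\tr K=0$. So $\tr K=0$, and $K=0$ if $q\ne0$.

Harmonicity gives ${\rm div}\,u_s=-|u_s|^2$. Therefore $\tr K={\rm div}\,v+q|v|^2=0$ means that $\sum_{s\in T}a_s|u_s|^2=q|v|^2$. Equivalently,
\begin{equation}\label{var}
\sum_{s\in T}a_s\Bigl|u_s-\frac v{A_T}\Bigr|^2=\Bigl(q-\frac1{A_T}\Bigr)|v|^2 .
\end{equation}
If $qA_T<1$, this forces $v=0$ and $u_s=0$ for $s\in T$, whereas no $H_s$ is constant. So $qA_T\ge1$. By the Lemma, $T=S$ and the configuration is critical or $M2\cap M2$. In particular, every solution has the form $\eta=\eta_\emptyset+\eta_S$.

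\medskip
{\bf Step 3: the solution is conical.} For $M2\cap M2$ we may take $S_1=\{1\}$ and $S_2=\{2\}$. The components $\eta_{S\triangle S_1}$ and $\eta_{S\triangle S_2}$ vanish by Step 2. So (\ref{Ei}) with $T=S$ gives $d\phi^1=d\phi^2=0$, that is, $u_2=2u_1$ and $u_1=2u_2$. Then $u_1=u_2=0$, which is excluded.

The configuration is therefore critical, and (\ref{var}) gives $u_s=qv$ for all $s$. Put $f=e^{-2\gamma}$. The equation $K=0$ gives
$$\nabla df=2f|v|^2g^0,\qquad d|v|^2=2|v|^2v .$$
Since $df=-2fv$, the function $f|v|^2$ is constant. It is positive because $v\not\equiv0$. Put $r=1/|v|$. Then $r^2$ is $f$ divided by this constant, so $\nabla d(r^2)=2g^0$ and $v=-dr/r$. It follows that $|dr|=1$ and $u_s=-q\,dr/r$. This is (\ref{cone}).

\medskip
{\bf Step 4: the conical case.} Assume that the solution is conical and put $\xi=r\,dr$. Then $\nabla_X\xi=X$ for $X\in TM_0$, and $\xi\cdot\xi=r^2$. By part (a) of the Lemma,
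$$d\gamma=-\frac\xi{r^2},\qquad d\phi^i=0\quad(0<i<n),\qquad d\phi^n=\frac qp\,\frac\xi{r^2} .$$
By Step 2 it suffices to consider $\eta=\eta_\emptyset+\eta_S$. Write $\eta_\emptyset=\psi$ and $\eta_S=H_S^{1/2}\,\xi\cdot\zeta$.

Equation (\ref{E0}) says that $\nabla_X\psi=0$ and $\nabla_X(\xi\cdot\zeta)=X\cdot\zeta$. The latter is equivalent to $\nabla_X\zeta=0$. For $0<i<n$ all right sides of (\ref{Ei}) vanish, so these equations say that $\psi$ and $\zeta$ are parallel along $M_i$. For $i=n$ the equations with $T=\emptyset$ and $T=S$ are
$$\nabla_Y\zeta=0,\qquad\nabla_Y\psi=-\frac qp\,Y\cdot\zeta ,$$
and the others hold trivially. So the system is equivalent to $\psi\in\cal T$ and $\zeta=-(p/q)\psi'$.

Conversely, let $\psi\in\cal T$ lie in $\Sigma_\emptyset$. Then $Y\cdot\psi'=\nabla_Y\psi$ lies in $\Sigma_\emptyset$. Multiplying by $\xi\cdot Y$ with $Y$ non-null shows that $\xi\cdot\psi'$ lies in $\Sigma_S$. So (\ref{extra}) has the form just considered, and it solves the system. \hfill$\Box$

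\end{document}
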